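# The optimality equations for crossover designs under dropout, from one identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zheng (2013) characterized the universally optimal approximate crossover designs under subject dropout by linear equations in the sequence proportions. We give a short, self-contained proof. The amount by which a design misses the optimal trace is a sum of three nonnegative terms, and the equations follow by setting each term to zero. We also correct two points in the printed statement: its dropout weights are off by one in the number of subjects, and its side clause on strictly increasing criteria is too strong.

## 1. Previous results and what is new

Kushner (1997) proved that universal optimality of a crossover design without dropout is equivalent to a linear system. Zheng (2013, Theorem 4) extended this to random dropout. That is the theorem proved here, and we call that paper [Z].

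The proof of necessity in [Z] follows Kushner's Theorem 5.3. It mixes the given optimal design with a symmetric optimal design and shows that the mixture is optimal. It then uses the equality case in the concavity of the Schur complement, and computes Moore–Penrose inverses to extract the equations. Because the moment matrices are not linear in the design, [Z] also needs an auxiliary Schur complement. A separate lemma, based on an inequality of Kunert and Martin (2000), shows that this agrees with the original one at the optimum.

The shortest later proofs of such equations that I know are Zheng (2015, Theorem 3) and Hedayat, Xu and Zheng (2017, Theorem 3). They concern interference models without period effects or dropout. Both keep the mixing argument, refer to Kushner for its equality case, and need nonsingularity lemmas. Kong, Zhang and Zheng (2022, Remark 3.2) discuss the reliance on nonsingularity.

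**What is new.** Identity (4) below, an instance of Pythagoras' theorem, replaces this whole argument. It gives the trace bound, the support condition, necessity and sufficiency together. The proof needs no comparison of two optimal designs, no concavity or monotonicity of Schur complements, no auxiliary Schur complement and no nonsingularity. It uses no outside result beyond elementary linear algebra.

**What is borrowed.** The quadratics $q_s$, their minimax point and symmetric designs are Kushner's. Step 3 uses them as in Zheng (2015, Theorem 2). Step 4 is the averaging argument of Kiefer (1975). The inequality obtained by discarding the last term of (4) appears in [Z], following Kushner; our point is that keeping this term does the rest of the work. Reading optimality conditions from equality in a bound is a classical idea, found in the duality theory of Pukelsheim (1980) and the orthogonality condition of Kunert (1983).

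Sections 2 and 3 contain the theorem and its complete proof. Section 4, which the proof does not use, justifies the two corrections.

## 2. The theorem

There are $n\ge2$ subjects, $p\ge2$ periods and $t\ge2$ treatments. Write $1_k$ for the all-ones vector, $J_k=1_k1_k'$ and $H=I_t-J_t/t$. Matrix inequalities are in the nonnegative definite order, and $\|X\|^2=\operatorname{tr}X'X$.

For a sequence $s\in\{1,\dots,t\}^p$, let $T_s$ be the $p\times t$ matrix whose $k$th row indicates the treatment $s_k$. The carryover matrix $F_s$ is $T_s$ shifted down by one row, with first row zero.

### The model

Responses have additive subject, period, direct and carryover effects, and uncorrelated errors of equal variance. Subject $u$ is observed in the first $l_u$ periods. The $l_u$ are i.i.d., independent of the design and the responses, with an arbitrary distribution $a_k=\Pr(l_u=k)$.

Let $O$ be the orthogonal projection onto the subject-by-period arrays that vanish on unobserved cells and have all subject sums and period sums zero. As in [Z], the direct effects are assessed using $V=\mathbb E\,O$.

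The subjects are exchangeable, so
$$V=I_n\otimes A-n^{-1}J_n\otimes B$$
for symmetric $p\times p$ matrices $A,B$. Since $O$ annihilates period effects, $A=B$. Since $O\ge0$ and $O$ annihilates subject effects, $A\ge0$ and $A1_p=0$. The paper [Z] allows $A\ne B$, so we keep both letters and assume only
$$0\le B\le A,\qquad A1_p=B1_p=0. \tag{1}$$

An (approximate) *design* $d$ is a probability vector $(p_s)$ on the sequences. For families $X=(X_s)$ and $Y=(Y_s)$ of $p\times t$ matrices, put
$$\bar X=\sum_sp_sX_s,\qquad [X,Y]=\sum_sp_sX_s'AY_s-\bar X'B\bar Y .$$
For an exact design, $n[X,Y]$ is the bilinear form of $V$ applied to the matrices stacked over subjects. Thus the matrix to be optimized in [Z] is
$$C_d=n\bigl([T,T]-[T,F]\,[F,F]^-\,[F,T]\bigr).$$

A *criterion* is a real function $\Phi$ on the nonnegative definite $t\times t$ matrices with zero row sums such that:

- $\Phi$ is concave;
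- $\Phi(S'CS)=\Phi(C)$ for every permutation matrix $S$;
- $\Phi(bC)$ is nondecreasing in $b>0$.

A design is *$\Phi$-optimal* if it maximizes $\Phi(C_d)$. It is *universally optimal* ($\phi_1$-universally optimal in [Z]) if it is $\Phi$-optimal for every criterion.

### The equations

Define the nonnegative convex quadratics
$$q_s(x)=\|A^{1/2}(T_s+xF_s)H\|^2 .$$
Each is constant or tends to infinity with $|x|$. Hence $\max_sq_s(x)$ attains its minimum $y^*$ at some point $x^*$. Put
$$\mathcal T=\{s:q_s(x^*)=y^*\},\qquad R_s=(T_s+x^*F_s)H,\qquad C^*=\frac{ny^*}{t-1}H .$$
Remark 1 checks that $x^*$, $y^*$ and $\mathcal T$ agree with the definitions in [Z]. Finally, with $G_{s1}=T_s$ and $G_{s2}=F_s$, let
$$\check C_{sij}=G_{si}'(A-B)G_{sj}+HG_{si}'BG_{sj}H .$$

**Theorem.** *Assume (1). Universally optimal designs exist, and for a design $d$ the following are equivalent.*

*(i) $d$ is universally optimal.*

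*(ii) $C_d=C^*$.*

*(iii) The proportions satisfy*
$$\sum_{s\in\mathcal T}p_s(\check C_{s11}+x^*\check C_{s12}H)=\frac{y^*}{t-1}H, \tag{E1}$$
$$\sum_{s\in\mathcal T}p_s(\check C_{s21}+x^*\check C_{s22}H)=0, \tag{E2}$$
$$\sum_{s\in\mathcal T}p_sBR_s=0, \tag{E3}$$
$$\sum_{s\in\mathcal T}p_s=1,\qquad p_s=0\ \text{ for } s\notin\mathcal T. \tag{E4}$$

*They are also equivalent to $\Phi$-optimality for any one strictly concave criterion $\Phi$. If instead $\Phi(bC)$ is strictly increasing in $b$ for $C\neq0$, then every $\Phi$-optimal design satisfies (E2)–(E4).*

In the last case (E1) can fail, as Section 4.2 shows.

## 3. Proof

### Step 1. Rewriting the equations

Since $T_s(I-H)=1_p1_t'/t$, we have $AT_s=AT_sH$ and $BT_s=BT_sH$. Therefore
$$\check C_{si1}+x^*\check C_{si2}H=G_{si}'AR_s-(I-H)G_{si}'BR_s .$$
The factor $(I-H)G_{si}'$ does not depend on $s$, because the row sums of $G_{si}$ do not. So the last term averages to zero when $B\bar R=0$. Consequently, given (E3) and (E4), equations (E1) and (E2) say respectively
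$$[T,R]=C^*/n,\qquad [F,R]=0. \tag{2}$$

### Step 2. The identity, and (ii) ⇔ (iii)

Fix a design. For a family $X$, form $\tilde X$ by stacking the blocks $\sqrt{p_s}\,A^{1/2}(X_s-\bar X)$ and one more block $(A-B)^{1/2}\bar X$. Then $[X,Y]=\tilde X'\tilde Y$.

Let $P$ be the orthogonal projection onto the column space of $\tilde F$. Since $\tilde T1_t=0$, we have $\tilde R=\tilde T+x^*\tilde FH$, and so $(I-P)\tilde R=(I-P)\tilde T$. Hence
$$C_d/n=\tilde T'(I-P)\tilde T=\tilde T'(I-P)\tilde R=\tilde R'(I-P)\tilde R. \tag{3}$$
In particular $C_d\ge0$ and $C_d1_t=0$.

The last expression in (3) has trace $\operatorname{tr}[R,R]-\|P\tilde R\|^2$. By definition, $\operatorname{tr}[R,R]=\sum_sp_sq_s(x^*)-\|B^{1/2}\bar R\|^2$. Thus every design satisfies
$$\boxed{\;y^*-\frac{\operatorname{tr}C_d}{n}=\sum_sp_s\bigl(y^*-q_s(x^*)\bigr)+\|B^{1/2}\bar R\|^2+\|P\tilde R\|^2.\;} \tag{4}$$

The three terms on the right are nonnegative. They vanish exactly when, respectively, $d$ is supported on $\mathcal T$, $B\bar R=0$, and $[F,R]=0$. By Step 1,
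$$\operatorname{tr}C_d\le ny^*,\quad\text{with equality if and only if (E2)–(E4) hold.} \tag{5}$$
In the case of equality $P\tilde R=0$, so (3) gives $C_d=n[T,R]$. By (2), equation (E1) then says precisely that $C_d=C^*$. Since $\operatorname{tr}C^*=ny^*$, this proves (ii) ⇔ (iii).

### Step 3. Some design has $C_d=C^*$

The slopes $q_s'(x^*)$, $s\in\mathcal T$, are neither all positive nor all negative. Otherwise a small change in $x^*$ would lower $\max_sq_s$. So some design supported on $\mathcal T$ has
$$\sum_sp_sq_s'(x^*)=0 .$$
Relabelling the treatments multiplies $T_s,F_s,R_s$ on the right by a permutation matrix and leaves $q_s$ unchanged. By averaging, we may take this design to be invariant under relabelling.

Then the columns of $\bar R$ are equal and sum to zero, so $\bar R=0$. The matrices $[F,R]$ and $[T,R]$ commute with all permutation matrices and annihilate $1_t$, so they are multiples of $H$. Moreover,
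$$\operatorname{tr}[F,R]=\sum_sp_s\operatorname{tr}(F_s'AR_s)=\tfrac12\sum_sp_sq_s'(x^*)=0 ,$$
so $[F,R]=0$. All three terms in (4) therefore vanish. Hence $C_d=n[T,R]$ is a multiple of $H$ with trace $ny^*$, which is $C^*$.

### Step 4. The criteria

Let $C\ge0$ have zero row sums and trace at most $ny^*$. The average of $S'CS$ over all permutation matrices is $\operatorname{tr}(C)H/(t-1)=bC^*$ for some $b\in[0,1]$. So every criterion satisfies
$$\Phi(C)\le\Phi(bC^*)\le\Phi(C^*). \tag{6}$$
(This includes $b=0$, since $\Phi(0)\le2\Phi(C^*/2)-\Phi(C^*)\le\Phi(C^*/2)$.) By (5) and Step 3, $\max_d\Phi(C_d)=\Phi(C^*)$. Thus (ii) implies (i).

Conversely, the least eigenvalue on $1_t^\perp$ is a criterion. If $d$ is optimal for it, all $t-1$ eigenvalues of $C_d$ on $1_t^\perp$ are at least $ny^*/(t-1)$. Their sum is at most $ny^*$, so $C_d=C^*$. Thus (i) implies (ii).

Now let $d$ be $\Phi$-optimal. If $\Phi$ is strictly concave and $C_d\ne C^*$, then $C=(C_d+C^*)/2$ violates (6). If $\Phi$ is strictly increasing in the scalar, then (6) forces $\operatorname{tr}C_d=ny^*$, and (5) gives (E2)–(E4). ∎

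**Remark 1.** Every design satisfies
$$\min_x\sum_sp_sq_s(x)\le\sum_sp_sq_s(x^*)\le y^*,$$
with equality throughout for the design of Step 3. So $y^*=\max_d\min_x\sum_sp_sq_s(x)$, and $x^*$ minimizes $\sum_sp_sq_s$ for every maximizing design. These are the definitions used in [Z].

**Remark 2.** Step 3 also proves the condition for symmetric designs in [Z, Theorem 5]. Step 4 shows that E-optimality alone implies (ii). So does A- or D-optimality, because the harmonic and geometric means of the eigenvalues reach their arithmetic mean only when all are equal.

## 4. Two corrections to the printed statement

### 4.1 The dropout weights

The proof needed no formula for $A$ and $B$, but one is needed to apply the theorem. For $2\le j\le p$, let $\rho_j=\Pr(l_u\ge j)$, and let
$$h_j=(1,\dots,1,\,1-j,\,0,\dots,0)'/\sqrt{j(j-1)}$$
be the Helmert contrast with $j-1$ leading ones.

**Proposition.** *In the dropout model,*
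$$A=B=W_n:=\sum_{j=2}^p\frac{n\rho_j-1+(1-\rho_j)^n}{n-1}\,h_jh_j' .$$

*Proof.* The vectors $h_2,\dots,h_l$ are an orthonormal basis of the zero-sum vectors supported on the first $l$ periods. So the arrays that vanish on unobserved cells and have zero subject sums are the sums $\sum_jv_j\otimes h_j$, with $v_j$ supported on $U_j=\{u:l_u\ge j\}$. The period sums vanish exactly when every $v_j$ sums to zero. Hence
$$O=\sum_jP_j\otimes h_jh_j',$$
where $P_j$ projects onto the zero-sum vectors supported on $U_j$.

The matrix $\mathbb EP_j$ is permutation invariant and annihilates $1_n$, so it is a multiple of $I_n-J_n/n$. Its trace is $\mathbb E\max(|U_j|-1,0)=n\rho_j-1+(1-\rho_j)^n$. ∎

Outside the trivial case $a_1=1$, the coefficient of $h_2h_2'$ is positive. Since $h_2'F_sH\ne0$, every $q_s$ is then strictly convex, and the minimizers in Remark 1 are unique.

Lemma 3 of [Z] gives different matrices, $A^Z=\sum_k\alpha_kB_p^k$ and $B^Z=\sum_k\beta_kB_p^k$. Here $B_p^k=\sum_{j=2}^kh_jh_j'$ and, with $c_k=a_1+\dots+a_k$,
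$$\alpha_k=\frac{(n+1)a_k+c_{k-1}^{n+1}-c_k^{n+1}}n,\qquad \beta_k=a_k+(1-c_k)c_k^n-(1-c_{k-1})c_{k-1}^n .$$
Summing over $k\ge j$ gives
$$A^Z=W_{n+1},\qquad B^Z=\sum_{j=2}^p\rho_j\bigl(1-(1-\rho_j)^n\bigr)h_jh_j' .$$

These do not give $\mathbb EO$. Take $n=p=2$ and $a_1=a_2=\frac12$. Then $O=0$ unless both subjects finish, so $A=B=\frac14h_2h_2'$. The printed coefficients are $\frac5{16}$ and $\frac38$, which would make $V$ indefinite.

The repair is simple. Step 1 uses only $A1_p=B1_p=0$, and it shows that the solutions of (E1)–(E4) depend on $B$ only through its kernel. The matrices $B^Z$ and $W_{n+1}$ have the same kernel. So the printed system is equivalent to the system with $A=B=W_{n+1}$, and the Theorem gives the following.

**Corollary.** *The equations exactly as printed in [Z] characterize the universally optimal proportions for $n+1$ subjects. They are correct for $n$ subjects once $n$ is replaced by $n-1$ in $\alpha_k$ and $\beta_k$.*

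The shift can change the answer. Take $t=2$, $p=3$, $n=2$ and $(a_1,a_2,a_3)=(0,\frac23,\frac13)$. Then $A=h_2h_2'+wh_3h_3'$, with true value $w=\frac19$ and printed value $w=\frac4{27}$. Up to relabelling there are four sequences:
$$12q_{111}=3x^2+wx^2,\qquad 12q_{121}=3(2-x)^2+w(2-3x)^2,$$
$$12q_{112}=3x^2+w(4-x)^2,\qquad 12q_{122}=3(2-x)^2+w(2+3x)^2 .$$
Consider the design with weight $\frac12$ on each of $122$ and $211$. By the calculation in Step 3, it solves the equations exactly when $q_{122}$ is the largest of the four at its own minimizer $x_0=2(1-w)/(1+3w)$. On $[0,2]$ we have $q_{111}\le q_{112}$ and $q_{121}\le q_{122}$, so one comparison decides this.

- For $w=\frac4{27}$, we get $x_0=\frac{46}{39}$ and $12q_{122}(x_0)>6>12q_{112}(x_0)$.
- For $w=\frac19$, we get $x_0=\frac43$ and $12q_{122}(x_0)=\frac{16}3<12q_{112}(x_0)$.

So this design solves the printed equations but is not universally optimal.

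### 4.2 Strictly increasing criteria

The statement in [Z] also asserts all the equations for designs that are optimal under a "strictly concave or increasing" criterion. The Theorem covers the strictly concave case. Strict increase alone does not imply (E1), as the following example for the trace shows.

Take $t=4$, $p=3$, $n=32$ and no dropout, so that $A=B=I_3-J_3/3$. Label the treatments by the Klein four-group $\{0,1,2,3\}$, with identity $0$. The design consists of the four translates of each of eight base sequences:
$$012,\ 012,\ 012,\ 013,\ 013,\ 013,\ 032,\ 033 .$$
For a nontrivial character $\chi\in\{\pm1\}^4$, put $z=T_s\chi$, $f=F_s\chi$ and $r=z+f/2$. The table gives two inner products for each sign pattern $z$, and the number of base sequences having that pattern.

| $z$ | $+++$ | $++-$ | $+-+$ | $+--$ |
|---|---|---|---|---|
| $3f'Ar$ | 1 | −1 | −3 | 3 |
| $3z'Ar$ | 0 | 7 | 5 | 8 |
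| count, $\ker\chi=\{0,1\}$ | 0 | 6 | 0 | 2 |
| count, $\ker\chi=\{0,2\}$ | 0 | 0 | 4 | 4 |
| count, $\ker\chi=\{0,3\}$ | 1 | 1 | 3 | 3 |

The three vectors $\chi/2$ are an orthonormal basis of $1_4^\perp$. Hence $q_s(\frac12)=\frac14\sum_\chi r'Ar$ and $q_s'(\frac12)=\frac12\sum_\chi f'Ar$. For sequences of types $abc,abb,aab,aba,aaa$, the values $8q_s(\frac12)$ are $13,13,9,5,1$. The first two types have slopes $-\frac16$ and $\frac76$. So $x^*=\frac12$, and the design is supported on $\mathcal T$.

Translation invariance gives $\bar R=0$ and makes $[F,R]$ and $[T,R]$ diagonal in the character basis. Each row of counts is orthogonal to the row $3f'Ar$, so $[F,R]=0$. By (5), the design maximizes the trace, which is a strictly increasing criterion.

However, the row $3z'Ar$ shows that $C_d=32[T,R]$ has eigenvalues $\frac{58}3,\frac{52}3,\frac{46}3$ on $1_4^\perp$. Thus $C_d\ne C^*$, and (E1) fails.
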